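\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\im}{Im}

\title[Shadowing at an attached hyperbolic singularity]{Sums of pulses and shadowing at an attached hyperbolic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Murakami's theorem that some $C^\infty$ flow on the four-sphere has the standard shadowing property on its chain recurrent set, although a hyperbolic singularity is attached to this set. In our example the chain recurrent set consists of nine isolated points and the sums of translates of a single curve. The shadowing orbits are written down directly, without hyperbolic theory.
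\end{abstract}

\maketitle

\section{Introduction}

A flow has the shadowing property when every sufficiently accurate approximate orbit stays near an exact one, up to a change of time. Hyperbolic basic sets have this property. It tends to fail once recurrent orbits accumulate on a singularity: Komuro \cite{Komuro} showed this for geometric Lorenz attractors, and Wen and Wen \cite{WenWen} for nontrivial singular hyperbolic chain transitive sets with a singularity.

Arbieto, L\'opez, Rego and S\'anchez \cite{ALRS} ruled out shadowing on any chain recurrent set with an attached hyperbolic singularity of stable or unstable dimension one, and conjectured that the restriction on the dimension is superfluous. Murakami \cite{Murakami} refuted the conjecture with a flow on $S^4$. For later work on shadowing in the presence of singularities, see Jain, Oprocha and Rego \cite{JOR}.

The purpose of this paper is to prove Murakami's theorem in a simpler way. We prescribe the recurrent orbits by a formula, and only afterwards find a vector field that has them as solutions.

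We use the definitions of \cite{Murakami}. Let $\phi$ be a flow on a compact metric space $(M,\dist)$. A \emph{$d$-pseudotrajectory} is a map $\xi:\R\to M$, not necessarily continuous, with
\[
 \dist\bigl(\xi(t+s),\phi(s,\xi(t))\bigr)<d \qquad (t\in\R,\ 0\le s\le 1).
\]
Write $\Rep(\e)$ for the set of increasing homeomorphisms of $\R$ all of whose difference quotients lie in $(1-\e,1+\e)$. The flow has the \emph{standard shadowing property} on an invariant set $\Lambda$ if to each $\e>0$ there corresponds $d>0$ such that every $d$-pseudotrajectory $\xi$ with values in $\Lambda$ admits $x\in\Lambda$ and $\tau\in\Rep(\e)$ with
\[
 \dist\bigl(\xi(t),\phi(\tau(t),x)\bigr)<\e \qquad (t\in\R).
\]
For compact $\Lambda$, this depends only on the topology of $\Lambda$ and the flow on it.

The \emph{chain recurrent set} $\CR(\phi)$ consists of the points $x$ such that, for all $d,T>0$, some $d$-pseudotrajectory takes the value $x$ both at time $0$ and at a time $t\ge T$. It contains the nonwandering set $\Omega(\phi)$. A singularity is \emph{attached} to an invariant set if it is a limit of regular (that is, nonsingular) points of that set.

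\begin{thm}[Murakami {\cite[Theorem 1.1]{Murakami}}]\label{thm.main}
The sphere $S^4$ carries a $C^\infty$ flow $\phi$ such that $\CR(\phi)=\Omega(\phi)$, this set has an attached hyperbolic singularity, and $\phi$ has the standard shadowing property on it.
\end{thm}

Our example is the following. Put $\Gamma=2\pi\Z$, and fix a $C^\infty$ function $g:\R\to\R$, the \emph{pulse}, with
\[
 g(t)=e^{-|t|}\quad (|t|\ge1),\qquad g(t)\ge 1/3\quad(|t|\le 1).
\]
Such a function exists because $e^{-1}>1/3$. For each subset $A\subset\Gamma$ define
\begin{equation}\label{eq.curves}
 r_A(t)=\sum_{a\in A}g(t-a),\qquad
 x_A(t)=e^{it}\bigl(r_A(t),\,r_A'(t)\bigr)\in\C^2,
\end{equation}
and let
\[
 \Lambda=\{x_A(t)\,;\,A\subset\Gamma,\ t\in\R\}.
\]
We shall see that $\Lambda$ is compact and that the curves $x_A$ are the orbits of a flow on $\Lambda$. The singularity is $x_\emptyset=0$. Theorem \ref{thm.main} comes from extending this flow to $S^4$ and from the next result.

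\begin{thm}\label{thm.shadow}
The flow $\phi(s,x_A(t))=x_A(t+s)$ has the standard shadowing property on $\Lambda$.
\end{thm}

\begin{rk}
The proof in \cite{Murakami} starts from a symmetric threefold horseshoe and a symmetric isotopy joining it to the identity. The suspension is mapped onto a quadratic cone in $\R^4$, with one closed orbit collapsed to the vertex, and the vector field is extended so that the cone attracts. Shadowing is passed from the horseshoe to its suspension by a theorem of Thomas \cite{Thomas}, and then to the cone by a general theorem on factor maps. None of these steps is needed here, and we neither use nor reprove the theorem on factor maps. Apart from basic facts about flows and smooth functions, we quote only that every closed subset of a manifold is the zero set of a nonnegative $C^\infty$ function \cite[Theorem 2.29]{Lee}.

The underlying geometry is nevertheless Murakami's. From \cite{Murakami} we take the cone, its rotation, the use of its defining function $h$ and of $\grad h$ to confine chain recurrence, and the idea of correcting the phase slowly near the singularity. Horseshoes in the energy level of a Hamiltonian saddle-focus go back to Devaney \cite{Devaney}. Producing chaotic signals as sums of translates of one pulse is an idea found in Hirata and Judd \cite{HJ} and in Corron, Hayes, Pethel and Blakely \cite{CHPB}. The trapping argument in Section \ref{sec.CR} is the usual one from Conley's theory \cite{Conley}.
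\end{rk}

\section{Preliminaries}\label{sec.prelim}

This section collects the properties of the curves $x_A$ and reduces Theorem \ref{thm.main} to Theorem \ref{thm.shadow} and one proposition. Points of $\C^2$ are written $(u,v)$, and $\|\cdot\|$ is the Euclidean norm. Let $\gamma(t)=e^{it}(g(t),g'(t))$. Since $e^{ia}=1$ for $a\in\Gamma$,
\begin{equation}\label{eq.shift}
 x_A(t)=\sum_{a\in A}\gamma(t-a),\qquad\text{and}\qquad x_{A+a}(t+a)=x_A(t)\quad\text{for } a\in\Gamma.
\end{equation}
All derivatives of $g$ decay exponentially, so our series may be differentiated term by term.

\begin{lem}\label{lem.est}
There is $C>0$ such that the following hold for all $A,B\subset\Gamma$.
\begin{enumerate}
\item Let $a\in\Gamma$ and $|t-a|\le1$. Then $r_A(t)\ge1/3$ if $a\in A$, and $r_A(t)\le1/10$ if $a\notin A$.
\item If $R>0$ and $A$ and $B$ agree on $[t-R,t+R]$, then $\|x_A(t)-x_B(t)\|\le Ce^{-R}$.
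\item If $|s-s'|\le\pi$ and $\sigma$ lies between $s$ and $s'$, then
\[
 \|x_A(\sigma)-x_A(s)\|\le C\|x_A(s)-x_B(s')\|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the first case is clear because $g>0$. In the second, $r_A(t)\le2\sum_{j\ge1}e^{1-2\pi j}<1/10$.

Choose $C_0$ with $\|\gamma(t)\|,\|\gamma'(t)\|\le C_0e^{-|t|}$ for all $t$. Then (2) follows from \eqref{eq.shift} by summing two geometric series.

For (3), note that $e^{-|t|}\le3g(t)$ for all $t$. Hence, for $t$ between $s$ and $s'$,
\[
 \|x_A'(t)\|\le C_0e^{\pi}\sum_{a\in A}e^{-|s-a|}\le 3C_0e^{\pi}r_A(s),
\]
and the left side of (3) is at most $3C_0e^\pi r_A(s)|s-s'|$. On the other hand, put $\alpha=(s-s')/2$ and compare first coordinates:
\[
 \|x_A(s)-x_B(s')\|\ge\bigl|e^{i\alpha}r_A(s)-e^{-i\alpha}r_B(s')\bigr|
 \ge\bigl(r_A(s)+r_B(s')\bigr)|\sin\alpha|\ge \frac{r_A(s)|s-s'|}{\pi}.
\]
These two bounds give (3).
\end{proof}

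By \eqref{eq.shift}, $\Lambda$ is the image of $\{0,1\}^\Gamma\times[0,2\pi]$ under $(A,t)\mapsto x_A(t)$. This map is continuous by Lemma \ref{lem.est}(2), so $\Lambda$ is compact. Moreover, \emph{the periodic curves $x_B$ fill a dense subset of $\Lambda$}. Indeed, given $A$ and a positive $L\in\Gamma$, let $B=(A\cap[-L,L))+2L\Z$. Then $x_B$ has period $2L$, and $x_B(t)\to x_A(t)$ as $L\to\infty$ by Lemma \ref{lem.est}(2).

The real quadratic form
\[
 h(u,v)=\im(\bar u v)
\]
vanishes on $\Lambda$, because $r_A$ is real. We shall construct a $C^\infty$ vector field $Y$ on $\C^2$ with three properties:
\begin{enumerate}
\item[\textbf{(P1)}] The origin is a hyperbolic singularity of $Y$.
\item[\textbf{(P2)}] $Dh(Y)=0$ everywhere.
\item[\textbf{(P3)}] Every $x_A$ is an integral curve of $Y$.
\end{enumerate}
By (P3) and uniqueness of solutions, the flow in Theorem \ref{thm.shadow} is well defined and continuous. From (P1)--(P3) we shall deduce the following.

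\begin{pro}\label{pro.sphere}
One can identify a neighborhood of $\Lambda$ with an open subset of $S^4$ and find a $C^\infty$ flow $\phi$ on $S^4$ such that every $x_A$ is an orbit, $0$ is a hyperbolic singularity, and
\[
 \CR(\phi)=\Omega(\phi)=\Lambda\cup F,
\]
where $F$ is a finite set of singularities disjoint from $\Lambda$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take the flow of Proposition \ref{pro.sphere}. The orbit $\gamma=x_{\{0\}}$ lies in $\Lambda$, is nonconstant, and tends to $0$. So $0$ is attached to $\CR(\phi)$. The set $\Lambda$ and the points of $F$ are finitely many disjoint compact invariant sets. Hence, for small $d$, a $d$-pseudotrajectory in $\CR(\phi)$ stays in one of them. If it stays in $\Lambda$, Theorem \ref{thm.shadow} applies. Otherwise it is a constant orbit and shadows itself.
\end{proof}

It remains to construct $Y$ (Section \ref{sec.Y}), to prove Proposition \ref{pro.sphere} (Section \ref{sec.CR}), and to prove Theorem \ref{thm.shadow} (Section \ref{sec.shadow}).

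\section{Construction of $Y$}\label{sec.Y}

The point of the construction is that the first coordinate $u$ of $x_A(t)$ carries all the information needed: its argument gives $t$ modulo $2\pi$, and its modulus tells whether a pulse is in progress.

Let $b=g''-g$, which vanishes outside $[-1,1]$. Choose a $C^\infty$ function $\chi$ that equals $0$ on $[0,1/10]$ and $1$ on $[1/3,\infty)$. With $\arg u\in(-\pi,\pi]$, define
\begin{equation}\label{eq.Y}
 Y(u,v)=\bigl(iu+v,\ iv+k(u)u\bigr),\qquad
 k(u)=1+\frac{\chi(|u|)\,b(\arg u)}{|u|},\quad k(0)=1.
\end{equation}
The real-valued function $k$ is $C^\infty$, since it equals $1$ near the origin and near the negative real axis.

Near the origin $Y$ is the linear field $(iu+v,u+iv)$. As a real linear map it has eigenvalues $\pm1\pm i$, which gives (P1). Since $k$ is real,
\[
 Dh(Y)=\im\bigl((-i\bar u+\bar v)v+\bar u(iv+k(u)u)\bigr)=\im\bigl(|v|^2+k(u)|u|^2\bigr)=0,
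\]
which is (P2).

For (P3) we may assume $A\neq\emptyset$, so that $r_A>0$. Given $t$, take $a\in\Gamma$ with $t-a\in(-\pi,\pi]$. Then
\[
 r_A''(t)-r_A(t)=\mathbf 1_A(a)\,b(t-a)=\chi(r_A(t))\,b(t-a).
\]
The first equality holds because the other points of $\Gamma$ are at distance greater than $1$ from $t$. The second is Lemma \ref{lem.est}(1) if $|t-a|\le1$, and otherwise $b(t-a)=0$. Now $(u,v)=x_A(t)$ has $|u|=r_A(t)$ and $\arg u=t-a$. Thus $r_A''(t)=k(u)r_A(t)$, and
\[
 x_A'(t)=\bigl(iu+v,\ iv+e^{it}r_A''(t)\bigr)=Y(u,v).
\]

\section{A chain recurrent set with an attached singularity}\label{sec.CR}

Here we prove Proposition \ref{pro.sphere}. We make $h$ increase along every orbit that we do not want to be recurrent, so nothing has to be known about the dynamics of $Y$ outside $\Lambda$.

The form $h$ has signature $(2,2)$, so $\C^2$ has real linear coordinates $p_1,\dots,p_4$ in which
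\begin{equation}\label{eq.h}
 h=p_1^2+2p_2^2-p_3^2-2p_4^2.
\end{equation}
Choose $R$ so that the ball $U=\{p_1^2+\dots+p_4^2<R^2\}$ contains $\Lambda$. Realize $S^4$ as the sphere $p_1^2+\dots+p_5^2=R^2$, and identify $U$ with the hemisphere $p_5>0$ by vertical projection. Formula \eqref{eq.h} now defines $h$ on all of $S^4$. Its critical points are the eigenvectors of $\operatorname{diag}(1,2,-1,-2,0)$ on the sphere, that is, the ten points on the coordinate axes. One of them is the origin of $U$. The other nine lie outside $U$ and form the set $F$.

Take $C^\infty$ functions $\beta$ and $\rho$ on $S^4$ such that $\beta$ has compact support in $U$ and equals $1$ near $\Lambda$, while $\rho\ge0$ and $\rho^{-1}(0)=\Lambda$. Let $\phi$ be the flow of
\[
 X=\beta Y+\rho\grad h.
\]
On $\Lambda$ we have $X=Y$, so every $x_A$ is an orbit by (P3). On $F$ we have $X=0$. Both $\rho$ and $\grad h$ vanish at $0$, so $DX(0)=DY(0)$, and $0$ is hyperbolic by (P1). Since periodic points are dense in $\Lambda$,
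\[
 \Lambda\cup F\subset\Omega(\phi)\subset\CR(\phi).
\]

It remains to show that a point $x\notin\Lambda\cup F$ is not chain recurrent. By (P2),
\[
 Dh(X)=\rho\,\|\grad h\|^2,
\]
which is nonnegative everywhere and positive outside $\Lambda\cup F$. The set $h(\Lambda\cup F)=\{0\}\cup h(F)$ is finite, so we can choose a number $c$ outside it with $h(x)<c<h(\phi(1,x))$. The compact set $N=\{h\ge c\}$ is forward invariant. Since $Dh(X)>0$ on $\{h=c\}$, the compact set $\phi(1,N\cup\{x\})$ lies in the open set $\{h>c\}$. Take $d>0$ so small that the $d$-neighborhood of $\phi(1,N\cup\{x\})$ is contained in $N$, and $d<\dist(x,N)$.

Let $\xi$ be a $d$-pseudotrajectory with $\xi(0)=x$. By induction, $\xi(n)\in N$ for all integers $n\ge1$. Hence, for every real $t\ge1$, the point $\xi(t)$ is within $d$ of $N$, and so differs from $x$. Thus $x\notin\CR(\phi)$, and Proposition \ref{pro.sphere} is proved. \qed

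\section{Proof of Theorem \ref{thm.shadow}}\label{sec.shadow}

We approximate the pseudotrajectory by exact orbits on long overlapping intervals, interpolate their phases linearly, and read off the set $A$ of the shadowing orbit. Distances in $\Lambda$ are measured with $\|\cdot\|$.

Let $0<\e<1/2$, and let $C$ be the constant of Lemma \ref{lem.est}. Choose $T>0$ and then $\delta>0$ with
\[
 \pi/T<\e,\qquad Ce^{-T/4}<\e/2,\qquad \eta:=(2C+1)\delta<\min\{\e/2,\,1/10\}.
\]
Since $\phi$ is uniformly continuous on $[0,2T]\times\Lambda$, there is $d>0$ such that every $d$-pseudotrajectory $\xi$ in $\Lambda$ satisfies $\|\xi(t+s)-\phi(s,\xi(t))\|<\delta$ for $t\in\R$ and $0\le s\le2T$. Fix such a $\xi$.

For $n\in\Z$ put $I_n=[(n-1)T,(n+1)T]$. Following the orbit of $\xi((n-1)T)$, we obtain $A_n\subset\Gamma$ and $\theta_n\in\R$ with
\begin{equation}\label{eq.local}
 \|\xi(t)-x_{A_n}(t+\theta_n)\|<\delta\qquad(t\in I_n).
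\end{equation}
By \eqref{eq.shift} we may replace $(A_n,\theta_n)$ by $(A_n+a,\theta_n+a)$ for any $a\in\Gamma$. Doing so successively in both directions from $n=0$, we arrange that $|\theta_{n+1}-\theta_n|\le\pi$ for all $n$. Let $\theta:\R\to\R$ take the value $\theta_n$ at $nT$ and be affine on each $[nT,(n+1)T]$, and put
\[
 \tau(t)=t+\theta(t).
\]
The slopes of $\theta$ are at most $\pi/T<\e$ in absolute value, so $\tau\in\Rep(\e)$.

We claim that
\begin{equation}\label{eq.common}
 \|\xi(t)-x_{A_n}(\tau(t))\|<\eta\qquad(t\in I_n).
\end{equation}
Given $t\in I_n$, choose $m=n\pm1$ so that $t$ lies between $nT$ and $mT$. Then $t\in I_m$, and $\tau(t)$ lies between $t+\theta_n$ and $t+\theta_m$. Lemma \ref{lem.est}(3) and \eqref{eq.local} give
\[
 \|x_{A_n}(\tau(t))-x_{A_n}(t+\theta_n)\|\le C\|x_{A_n}(t+\theta_n)-x_{A_m}(t+\theta_m)\|<2C\delta.
\]
Together with \eqref{eq.local}, this proves \eqref{eq.common}.

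Let $\xi_1(t)\in\C$ be the first coordinate of $\xi(t)$, and define
\[
 A=\{a\in\Gamma\,;\,|\xi_1(\tau^{-1}(a))|>1/5\}.
\]
If $a\in\Gamma\cap\tau(I_n)$, then by \eqref{eq.common} the number $|\xi_1(\tau^{-1}(a))|$ differs from $r_{A_n}(a)$ by less than $1/10$. By Lemma \ref{lem.est}(1), it exceeds $1/5$ exactly when $a\in A_n$. Thus $A$ and $A_n$ agree on $\tau(I_n)$, for every $n$.

Finally, let $t\in\R$, and choose $n$ with $|t-nT|\le T/2$. The slopes of $\tau$ exceed $1/2$, so $\tau(I_n)$ contains $[\tau(t)-T/4,\tau(t)+T/4]$. By \eqref{eq.common} and Lemma \ref{lem.est}(2),
\[
 \|\xi(t)-x_A(\tau(t))\|<\eta+Ce^{-T/4}<\e.
\]
Since $x_A(\tau(t))=\phi(\tau(t),x_A(0))$ and $x_A(0)\in\Lambda$, this proves Theorem \ref{thm.shadow}. \qed

\end{document}
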